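\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{{\mathbb{Z}}}
\def\Q{{\mathbb{Q}}}
\def\C{{\mathbb{C}}}
\def\P{{\mathbb{P}}}
\def\O{{\mathcal{O}}}
\def\cC{{\mathcal{C}}}
\def\cD{{\mathcal{D}}}
\def\cW{{\mathcal{W}}}
\def\cX{{\mathcal{X}}}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Diff}{Diff}

\title{Smooth limits of plane curves without irrational pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the smooth limits of complex plane curves that have no irrational pencil. They are Cartier divisors on Manetti surfaces or on six sporadic surfaces. As a consequence, plane curves of degree $d\geq 4$ have a non-planar smooth limit with simple Jacobian if and only if $d$ is divisible by $27$ or by a Markov number greater than $1$. The conjectures of DeVleming--Stapleton follow for these curves in every prime degree. We also determine all non-planar smooth limits of prime gonality.
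\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s0}

In \cite{Mor75}, Mori showed that hypersurfaces of composite degree $ab$ specialize to smooth cyclic covers of hypersurfaces of degree $a$. He asked whether, in prime degree and dimension at least $3$, every smooth limit of hypersurfaces is a hypersurface (see \cite{OS18} for degrees $5$ and $7$, and \cite{CL17} for limits whose linear system has no base points). For curves this fails, since plane quintics specialize to hyperelliptic curves \cite{Gri85}, and so one wants to know which limits occur. Let $d\geq 4$ and $g=\binom{d-1}{2}$. A \emph{smooth limit of degree $d$} is a curve in the closure in $M_g$ of the locus of nonsingular plane curves of degree $d$.

DeVleming and Stapleton \cite{DS24} related this problem to the \emph{Manetti surfaces}. These are the degenerations of $\P^2$ with at most quotient singularities. By \cite{Man91,HP10}, they are the partial $\Q$-Gorenstein smoothings of the planes $\P(a^2,b^2,c^2)$, where $(a,b,c)$ solves the Markov equation
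$$a^2+b^2+c^2=3abc.$$
Using Cartier divisors on them, DeVleming and Stapleton obtained non-planar smooth limits when $d>2$ is a Markov number. They conjectured that every smooth limit of prime degree is a Cartier divisor on a Manetti surface, and that it is planar when the prime is not a Markov number. They proved this for $d=5$ and $d=7$.

An \emph{irrational pencil} on a curve is a morphism of degree at least $2$ onto a curve of positive genus. Mori's limits have one when $a\geq 3$, and a curve with simple Jacobian has none. In this paper we find all smooth limits without irrational pencils, in every degree. Besides the Manetti surfaces, the answer involves the six degenerations $W_f$, $W_j$, $W_c$, $W_{c5}$, $W_b$, $W_{b13}$ of Canedo and Urz\'ua \cite{CU26b}. On a degeneration $W$ of $\P^2$, we write $L$ for the limit of the class of a line, and $n(W)$ for the least positive integer $n$ such that $nL$ is Cartier. For a Manetti surface, $n(W)$ is the product of the indices of its singularities. For the other six surfaces it is given in Table \ref{t1}.

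\begin{theorem}\label{main}
Let $C$ be a smooth limit of degree $d\geq 4$. Then at least one of the following holds.
\begin{itemize}
\item[(A)] $C$ is a Cartier divisor in $|dL|$ on a surface $W$ with $n(W)\mid d$, where $W$ is a Manetti surface (possibly $\P^2$) or one of the surfaces in Table \ref{t1}.
\item[(B)] $C$ has an irrational pencil of degree at most $d/3$.
\end{itemize}
Conversely, let $W$ be as in {\rm(A)}, and let $d\geq 4$ be a multiple of $n(W)$. Then $dL$ is very ample, and every nonsingular member of $|dL|$ is a smooth limit of degree $d$. It is non-planar if $W\neq\P^2$.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{c|cccccc}
$W$ & $W_f$ & $W_j$ & $W_c$ & $W_{c5}$ & $W_b$ & $W_{b13}$\\ \hline
$n(W)$ & $8$ & $16$ & $27$ & $135$ & $174$ & $2262$\\
$r=\gon(C)/d$ & $3/8$ & $3/8$ & $10/27$ & $10/27$ & $65/174$ & $65/174$
\end{tabular}
\medskip
\caption{The sporadic families of smooth limits.}
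\label{t1}
\end{table}

All values of $n(W)$ in Table \ref{t1} are composite. Hence the conjectures of \cite{DS24} hold, in every prime degree, for curves without irrational pencils. We do not classify the curves of type (B), and we make no claim about the conjectures for them. The next result gives the exact set of degrees in which some non-planar limit has no irrational pencil. The Markov numbers do not account for all of it.

\begin{theorem}\label{simple}
For $d\geq 4$ the following are equivalent.
\begin{itemize}
\item[(1)] Some non-planar smooth limit of degree $d$ has simple Jacobian.
\item[(2)] Some non-planar smooth limit of degree $d$ has no irrational pencil.
\item[(3)] The degree $d$ is divisible by $27$ or by a Markov number greater than $1$.
\end{itemize}
\end{theorem}

For instance, every non-planar smooth limit of degree $9$, $21$, $33$ or $49$ has an irrational pencil, and this is false in degree $27$. Our last theorem has no hypothesis on pencils.

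\begin{theorem}\label{prime}
Every non-planar smooth limit of prime gonality is of type {\rm(A)}. There is one of degree $d\geq 4$ and prime gonality $q$ if and only if
\begin{itemize}
\item[(1)] $d=2q$, or
\item[(2)] $(1,q,d)$ is a Markov triple with $q<d$, or
\item[(3)] $(q,d)=(3,8)$.
\end{itemize}
In particular, hyperelliptic limits exist exactly for $d=4,5$, and non-planar trigonal limits exactly for $d=6,8$.
\end{theorem}

Limits of plane curves were studied through stable pairs in \cite{Has99,Hac04,DS24}. As in Hassett \cite{Has99}, we give the curve the coefficient $1$. We then contract everything that is disjoint from $C$, and obtain a normal degeneration $W$ of $\P^2$ containing $C$. If $W$ has a non-rational singularity, then it is birationally ruled over an irrational curve, as in B\u adescu \cite{Bad86}, and stability prevents $C$ from being a section. Otherwise we use the classification of \cite{CU26b}. That classification assumes Wahl's conjecture, which is proved in the recent preprints \cite{BPSS26,PS26}.

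\section{Preliminaries}\label{s1}

We work over $\C$. A \emph{normal degeneration of $\P^2$} is a normal surface $W$ which is the fiber over $0$ of a flat projective family $\cW\to T$, where $(0\in T)$ is a nonsingular curve and $\cW\setminus W\simeq\P^2\times(T\setminus 0)$. Any normal surface with a projective smoothing to $\P^2$ is of this form: take a curve in the Hilbert scheme and make a base change. By flatness, $\chi(\O_W)=1$.

Let $\mathcal L$ be the closure in $\cW$ of $\ell\times(T\setminus 0)$, where $\ell$ is a line. Its restriction to the nonsingular locus of $W$ defines an effective Weil divisor $L$ on $W$. Since $W$ is an integral fiber, we have $-K_W\sim 3L$.

Let $\phi\colon S\to W$ be the minimal resolution, with exceptional curves $E_i$. We also write $L$ for the numerical pull-back of $L$ to $S$. Then
\begin{equation}\label{eK}
-K_S\equiv 3L+\sum_i a_iE_i,\qquad a_i\geq 0.
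\end{equation}
A \emph{ruling} of $S$ is a morphism onto a nonsingular curve with general fiber $\P^1$.

\begin{remark}\label{facts}
We will use the following results.
\begin{itemize}
\item[(R1)] The normal degenerations of $\P^2$ with at most rational singularities are the Manetti surfaces and the six surfaces of Table \ref{t1}. This is \cite[Thm.~1.1]{CU26b}, together with the theorem that a normal surface singularity with a smoothing of Milnor number $0$ is weighted homogeneous \cite{BPSS26,PS26}.

\item[(R2)] For these surfaces $\rho(W)=1$, the class $-K_W$ is ample, and $K_W^2=9$. If $W$ is singular, then $S$ has a ruling over $\P^1$ in which one exceptional curve $\sigma$ is a section and all the others lie in fibers \cite[Thm.~1]{Bad86}, \cite[Cor.~5, Thm.~11]{Man91}.

\item[(R3)] A Manetti surface has only Wahl singularities $\frac1{n^2}(1,nk-1)$, whose indices $n$ are pairwise coprime Markov numbers. Any subset of the singularities of $\P(a^2,b^2,c^2)$ can be smoothed while keeping the others \cite{HP10}. Markov numbers are prime to $3$.

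\item[(R4)] Each of $W_f,W_j,W_c,W_b$ has one singularity, whose star-shaped graph is given in Table \ref{t2}. The surface $W_{c5}$ has the singularity of $W_c$ and a Wahl singularity of index $5$. The surface $W_{b13}$ has the singularity of $W_b$ and a Wahl singularity of index $13$. In all six cases $\sigma$ is the $(-8)$-curve of the star \cite[Sects.~1, 3]{CU26b}.

\item[(R5)] Let $C$ be a nonsingular irreducible curve on a nonsingular projective surface $S$. A morphism $C\to\P^1$ of degree $\gamma$ extends to a morphism $S\to\P^1$ if $C^2>(\gamma+1)^2$ \cite[Thm.~3.1]{Ser87}.

\item[(R6)] Let $S$ be a nonsingular projective rational surface with $|-K_S|\neq\emptyset$. If $A$ is a nef divisor with $-K_S\cdot A\geq 2$, then $|A|$ has no base points and $h^1(S,A)=0$ \cite[Thm.~III.1]{Har97}.
\end{itemize}
\end{remark}

\begin{table}[ht]
\centering\small
\begin{tabular}{c|c|c|c|c|c}
 & $N$ & center & first leg & second leg & third leg\\ \hline
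$W_f$ & $8$ & $[2]$ & $[3]$ & $[2,2,8]$ & $[2]$\\
 & & $10$ & $6$ & $9,8,7$ & $5$\\ \hline
$W_j$ & $16$ & $[2]$ & $[6]$ & $[2,2,2,2,2,8]$ & $[2]$\\
 & & $26$ & $15$ & $24,22,20,18,16,14$ & $13$\\ \hline
$W_c$ & $9$ & $[3]$ & $[2]$ & $[2,8]$ & $[2,2,2,2,5]$\\
 & & $12$ & $6$ & $10,8$ & $11,10,9,8,7$\\ \hline
$W_b$ & $58$ & $[3]$ & $[5]$ & $[2,2,2,2,8]$ & $[2,2,2,2,3,2,2,7]$\\
 & & $96$ & $54$ & $87,78,69,60,51$ & $89,82,75,68,61,57,53,49$
\end{tabular}
\medskip
\caption{The numbers $-E_i^2$, read from the center outwards. Below them are the numbers $Na_i$, computed by adjunction, where $N$ is the index of $K_W$.}
\label{t2}
\end{table}

\begin{definition}
A \emph{pair of degree $d$} is a normal degeneration $W$ of $\P^2$ together with a nonsingular ample Cartier divisor $C\in|dL|$ with $C^2=d^2$.
\end{definition}

The curve $C$ lies in the nonsingular locus of $W$, and so we also regard it as a curve on $S$. The class $L\equiv C/d$ is nef on $S$, and $L^2=1$.

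\begin{lemma}\label{ruling}
Let $(W,C)$ be a pair of degree $d\geq4$ with $W$ singular. Then $S$ has a unique ruling $p\colon S\to Z$. Let $B$ be its general fiber, and let $r=L\cdot B$, so that $p|_C$ has degree $rd$. We have:
\begin{itemize}
\item[(1)] $0<r\leq 2/3$, and every morphism $C\to\P^1$ of degree at most $d-2$ factors through $p|_C$.
\item[(2)] If $W$ has only rational singularities, then $Z=\P^1$, $\gon(C)=rd$, and $C$ is non-planar.
\item[(3)] Otherwise $g(Z)\geq1$, $\sum_iE_i\cdot B=1$, and $r\leq 1/3$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $C$ is nef and $K_S\cdot C=-3d$, the surface $S$ has negative Kodaira dimension. It is not $\P^2$, and so it has a ruling. The Hodge index theorem gives $r>0$, and \eqref{eK} gives
\begin{equation}\label{eB}
2=3r+\sum_ia_i\,E_i\cdot B.
\end{equation}
Hence $r\leq 2/3$. Let $B'$ be the fiber of another ruling, and let $r'=L\cdot B'$. The class $B/r+B'/r'$ has degree $2$ against $L$, and so its square is at most $4$. This says that $B\cdot B'\leq 2rr'\leq 8/9$. Thus $B\cdot B'=0$, and the two rulings coincide.

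By (R5), a morphism $C\to\P^1$ of degree at most $d-2$ extends to $S$. Let $B'$ be a component of a general fiber of the extension. Then ${B'}^2=0$, and $K_S\cdot B'<0$ by \eqref{eK}. So the Stein factorization of the extension is a ruling, which must be $p$. This proves (1).

We have $\chi(\O_W)=1$ and $\chi(\O_S)=1-g(Z)$. Therefore $g(Z)$ is the length of $R^1\phi_*\O_S$, and it vanishes exactly when all singularities of $W$ are rational. In that case $rd\leq 2d/3<d-1$, and so $\gon(C)=rd$ by (1). By adjunction $C$ has genus $g$, and a nonsingular plane curve of this genus has gonality $d-1$. This proves (2).

Assume $g(Z)\geq 1$. Since $K_W\cdot C<0$, we have $h^2(\O_W)=0$, and then $h^1(\O_W)=0$. So $p$ does not descend to $W$, and some $E_i$ is horizontal. Every horizontal $E_i$ has positive genus, and hence
$$0\leq (K_S+E_i)\cdot E_i=(1-a_i)E_i^2-\sum_{j\neq i}a_j\,E_j\cdot E_i.$$
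It follows that $a_i\geq1$. Now (3) is a consequence of \eqref{eB}.
\end{proof}

For a singular surface $W$ in (R1), we define $r=L\cdot B$ using the ruling in (R2). By uniqueness, this agrees with Lemma \ref{ruling}.

\begin{lemma}\label{numbers}
For the six sporadic surfaces, $n(W)$ and $r$ are as in Table \ref{t1}. For a singular Manetti surface, $n(W)$ is the product of the indices of its singularities, and
\begin{equation}\label{eM}
r^2=\frac{\alpha\beta}{n^2},\qquad 3r=1+\frac{\alpha+\beta}{n^2}.
\end{equation}
Here $n$ is the index of the point $\phi(\sigma)$, and $\alpha,\beta$ are the determinants of the two chains obtained by deleting $\sigma$ from its resolution (the empty chain has determinant $1$). In all cases $r>1/3$.
\end{lemma}

\begin{proof}
By (R2) and \eqref{eB}, we have $3r=2-a_\sigma$. Table \ref{t2} gives $a_\sigma=7/8$, $7/8$, $8/9$, $51/58$, and so the values of $r$ in Table \ref{t1}.

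Let $W$ be a Manetti surface. The chain containing $\sigma$ has determinant $n^2$. By the usual formulas for cyclic quotient singularities, $1-a_\sigma=(\alpha+\beta)/n^2$, and the $(\sigma,\sigma)$ entry of the inverse of $(-E_i\cdot E_j)$ is $\alpha\beta/n^2$. Since $B^2=0$ and $B$ meets the exceptional locus once, at $\sigma$, this entry is $(\phi_*B)^2$. On the other hand, $\phi_*B\equiv rL$ because $\rho(W)=1$. This proves \eqref{eM}.

Now $n(W)$ is the least common multiple of the orders $n_x$ of $L$ in the local class groups. Since $-K_W\sim3L$, the index of $K_W$ at $x$ is $n_x/\gcd(n_x,3)$. Since $x$ is a rational singularity, $n_x$ divides the determinant of its graph. For the Wahl singularities in (R3) and (R4), and for the singularities of $W_f$ and $W_j$, this determinant is $n^2$, $64$ and $256$, respectively. It is prime to $3$, and so $n_x$ is the index of $K_W$.

For the singularity of $W_c$ the index is $9$, which forces $n_x=27$. For that of $W_b$ we get $n_x=58$ or $174$. As $\phi(B)$ passes through no other singular point, $n_xr$ is an integer. So $r=65/174$ gives $n_x=174$.
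\end{proof}

\section{Classification}\label{s2}

Let $C$ be a smooth limit of degree $d\geq4$. We choose a nonsingular affine curve $(0\in T)$ and a smooth projective family $\cC\to T$ with central fiber $C$, whose restriction to $T\setminus0$ is a family of curves of degree $d$ in $\P^2\times(T\setminus0)$.

The divisors $K_{\P^2}+C_t$ are ample. After a base change, the pairs $(\P^2,C_t)$ therefore extend to a family of stable pairs $(\cX,\cD)\to T$ \cite[Sects.~2.1, 2.4]{Kol23}. This means that $\cX$ is normal and projective over $T$, the divisor $K_\cX+\cD$ is $\Q$-Cartier and relatively ample, and $(\cX,\cD+X)$ is log canonical, where $X$ is the central fiber. The surface $X$ is reduced, $S_2$, and nodal in codimension $1$. For adjunction and the different we refer to \cite[Ch.~4]{Kol13}.

\begin{lemma}\label{stable}
We have $\cD\simeq\cC$. Both $\cX$ and $X$ are nonsingular along $C$.
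\end{lemma}

\begin{proof}
Let $\cD^\nu$ be the normalization of $\cD$. We write $(K_\cX+\cD)|_{\cD^\nu}=K_{\cD^\nu}+\Diff$, where $\Diff\geq 0$ is supported over $0$. The pair $(\cD^\nu,\Diff+X|_{\cD^\nu})$ is log canonical, and $X|_{\cD^\nu}$ is the whole central fiber. Hence this fiber is reduced and $\Diff=0$. So $\cD^\nu\to T$ is a family of stable curves, and $\cD^\nu\simeq\cC$ by uniqueness of stable limits. By inversion of adjunction $(\cX,\cD)$ is plt near $\cD$, and so $\cD$ is normal \cite[Thms.~4.9, 4.16]{Kol13}. Thus $\cD\simeq\cC$.

As $\Diff=0$, the threefold $\cX$ is nonsingular at the generic point of $C$. So is $X$, because $X|_\cD$ is reduced. Let $X'$ be the normalization of the component of $X$ containing $C$, and let $\Delta\subset X'$ be the conductor. The curve $C$ lifts isomorphically to $X'$. The pair $(X',\Delta+C)$ is log canonical, and
$$(K_{X'}+\Delta+C)\cdot C=(K_\cX+\cD)\cdot C=\deg K_C.$$
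So the different of $(X',\Delta)$ on $C$ is zero. Therefore $X'$ is nonsingular along $C$, and $\Delta\cap C=\emptyset$. Since $X$ is $S_2$, its normalization is an isomorphism away from the conductor divisor. Hence $X$ is nonsingular along $C$, and then so is $\cX$.
\end{proof}

\begin{lemma}\label{contract}
There is a pair $(W,C)$ of degree $d$ and a birational morphism $X'\to W$ which is an isomorphism near $C$.
\end{lemma}

\begin{proof}
By Lemma \ref{stable}, the divisor $\cC\subset\cX$ is Cartier. Its degree on each $C_t$ is $d^2>2g-2$, and so $H^1(\cC,\O_\cC(k\cC))=0$ for $k\geq1$. Thus the maps
$$H^1(\cX,\O_\cX((k-1)\cC))\to H^1(\cX,\O_\cX(k\cC))$$
are surjective. These are finitely generated $\O(T)$-modules, and so the maps are isomorphisms for $k\gg0$. For such $k$, all sections of $\O_\cC(k\cC)$ lift to $\cX$, and $\O_\cX(k\cC)$ is globally generated.

Let $\cX\to\cW$ be the associated contraction over $T$, with $\cW$ normal. It contracts exactly the curves in $X$ that are disjoint from $C$. Hence it is an isomorphism near $\cC$ and over $T\setminus0$, and it sends to points the components of $X$ that do not contain $C$. The central fiber $W$ is irreducible and generically reduced. It is a Cartier divisor in a normal variety, and so it is integral. The ample divisor $C\subset W$ lies in the nonsingular locus, and so $W$ has finitely many singular points.

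It remains to prove that $W$ is normal. Let $W^\nu$ be its normalization. The sheaf $\O_{W^\nu}/\O_W$ has finite length $\delta$, and $\chi(\O_{W^\nu})=\chi(\O_W)+\delta=1+\delta$. On the other hand,
$$K_{W^\nu}\cdot C=2g-2-d^2=-3d<0.$$
Thus $h^2(\O_{W^\nu})=h^0(K_{W^\nu})=0$, and $\chi(\O_{W^\nu})\leq1$. We conclude that $\delta=0$. Finally, $\cC-d\mathcal L$ is linearly equivalent to a combination of fibers of $\cW\to T$, and so $C\sim dL$.
\end{proof}

The projective cone over $C$ would give no information about $C$. The next lemma shows that $W$ is not that cone.

\begin{lemma}\label{notcone}
If the surface $W$ of Lemma \ref{contract} has a non-rational singularity, then $p|_C\colon C\to Z$ has degree at least $2$.
\end{lemma}

\begin{proof}
Let $S'\to X'$ be the minimal resolution. The morphism $S'\to W$ factors through $S$. We write the pull-back of $K_{X'}+\Delta+C$ as $K_{S'}+\Delta'+C$. The coefficients of $\Delta'$ are at most $1$. Its components are disjoint from $C$, and so they are contracted in $W$.

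Since $g(Z)\geq1$, the curves contracted by $S'\to S$ are vertical. Hence the horizontal components of $\Delta'$ are proper transforms of curves $E_i$, and Lemma \ref{ruling}(3) gives $\Delta'\cdot B\leq1$. As $K_{X'}+\Delta+C$ is ample, we obtain
$$0<(K_{S'}+\Delta'+C)\cdot B\leq-2+1+C\cdot B.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(W,C)$ be the pair of Lemma \ref{contract}. If $W$ has a non-rational singularity, then Lemmas \ref{ruling}(3) and \ref{notcone} give (B). Otherwise $W$ is one of the surfaces in (R1). Since $dL\sim C$ is Cartier, we have $n(W)\mid d$, and this is (A).

Conversely, let $W$ be in (R1), and let $d\geq4$ be a multiple of $n(W)$. Then $A=\phi^*(dL)$ is a nef Cartier divisor on the rational surface $S$, with $A^2=d^2$ and $-K_S\cdot A=3d$. The divisor $\phi^*(3L)+\sum a_iE_i$ is an effective member of $|-K_S|$. So (R6) applies to all positive multiples of $A$. It shows that $|dL|$ has no base points, that $h^1(S,kA)=0$ for $k\geq0$, and, by Riemann--Roch, that
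\begin{equation}\label{eh0}
h^0(W,dL)=\binom{d+2}{2}.
\end{equation}

A general $C\in|dL|$ is nonsingular of genus $g$. By the vanishing above, the quotient of $\bigoplus_kH^0(W,kdL)$ by the equation of $C$ is $\bigoplus_kH^0(C,kA|_C)$. The latter ring is generated in degree $1$, because $d^2\geq2g+1$ \cite{Mum70}. Hence so is the former, and $dL$ is very ample.

The direct image of $\O_\cW(d\mathcal L)$ on $T$ is locally free of rank $\binom{d+2}2$. A section that vanishes on $W$ is divisible by a local parameter at $0$, and so the fiber of this direct image at $0$ injects into $H^0(W,dL)$. By \eqref{eh0}, every section of $dL$ lifts.

Thus any nonsingular $C\in|dL|$ is cut out, on the nonsingular locus of $W$, by a divisor $\cC\in|d\mathcal L|$. The intersection $\cC\cap W$ has pure dimension $1$, and so it contains no singular point of $W$. Therefore $\cC\to T$ is smooth near $0$, and $C$ is a smooth limit of degree $d$. If $W\neq\P^2$, then $C$ is non-planar by Lemma \ref{ruling}(2).
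\end{proof}

\begin{remark}\label{third}
By Lemmas \ref{ruling} and \ref{numbers}, every curve of type (A) has gonality greater than $d/3$. The constant cannot be improved for these curves. Indeed, let $a\leq b\leq c$ be a Markov triple with $c>1$. The pencil $(x^{b^2}:y^{a^2})$ on $\P(a^2,b^2,c^2)$ has degree $d\,ab/c$ on the members of $|dL|$. The Markov equation gives $c\geq ab$ and
$$\frac{ab}{c}=\frac13+\frac{a^2+b^2}{3c^2}\leq\frac13+\frac{2}{3a^2},$$
and $a$ is unbounded.
\end{remark}

\section{Simple Jacobians}\label{s3}

The next lemma is the classical Lefschetz argument, adapted to one singular point (see \cite{CvdG92} for nonsingular surfaces).

\begin{lemma}\label{monodromy}
Let $W$ be a surface in {\rm(R1)} with exactly one singular point, and let $d\geq4$ be a multiple of $n(W)$. Then a very general $C\in|dL|$ has $\operatorname{End}J(C)=\Z$.
\end{lemma}

\begin{proof}
We embed $W$ by $|dL|$, and take a general pencil of hyperplane sections. Exactly one member passes through the singular point. Each of the other members is nonsingular or has one node. Blowing up the base points on $S$, we get a fibration $f\colon\tilde S\to\P^1$, where we place the special member over $\infty$.

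Let $U=f^{-1}(\mathbb A^1)$, and let $\delta_1,\ldots,\delta_k\in H_1(C,\Q)$ be the vanishing cycles of the nodal fibers in $U$. Then
$$H_1(U,\Q)=H_1(C,\Q)/\langle\delta_1,\ldots,\delta_k\rangle.$$
If $F_j$ are the components of $f^{-1}(\infty)$, we have the exact sequence
$$0=H^1(\tilde S,\Q)\to H^1(U,\Q)\to\bigoplus_j\Q\,F_j\to H^2(\tilde S,\Q).$$
The last map is injective by Zariski's lemma. Hence $H^1(U,\Q)=0$, and the $\delta_i$ span $H_1(C,\Q)$.

Let $\Gamma$ be the monodromy group of the family of nonsingular members of $|dL|$. By Zariski's theorem it is generated by loops in the pencil. The loop around $\infty$ is a product of the other loops, and so $\Gamma$ is generated by the transvections along the $\delta_i$. The dual variety of $W$ is irreducible, and so the $\delta_i$ are conjugate under $\Gamma$ up to sign. By the theorem of Kazhdan--Margulis \cite[5.10, 5.11]{Del74}, a group generated by the transvections along such a spanning set is Zariski dense in the symplectic group.

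For very general $C$, each endomorphism of $J(C)$ commutes with a subgroup of finite index of $\Gamma$. This subgroup is also Zariski dense, and so the endomorphism is a scalar.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simple}]
An irrational pencil on $C$ gives a nonzero proper abelian subvariety of $J(C)$, and so (1) implies (2).

Assume (2). By Theorem \ref{main}, there is a singular surface $W$ in (R1) with $n(W)\mid d$. If $W$ is a Manetti surface, then $n(W)$ is divisible by a Markov number greater than $1$. Otherwise, by Table \ref{t1}, $n(W)$ is divisible by $27$ or by the Markov number $2$. This gives (3).

Assume (3). If $27\mid d$, we take $W=W_c$. If a Markov number $n>1$ divides $d$, we use (R3) to take a Manetti surface $W$ whose only singularity has index $n$. In both cases $W$ has one singular point and $n(W)\mid d$. By Theorem \ref{main} and Lemma \ref{monodromy}, a very general member of $|dL|$ is a non-planar smooth limit with simple Jacobian.
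\end{proof}

\section{Prime gonality}\label{s4}

\begin{lemma}\label{gonbound}
A non-planar smooth limit $C$ of degree $d$ has $\gon(C)\leq d-2$.
\end{lemma}

\begin{proof}
The bundle $\O(1)$ extends to the nonsingular surface $\cC$. By semicontinuity, its restriction $M$ to $C$ has degree $d$ and a $3$-dimensional space of sections. These sections do not embed $C$. Hence some effective divisor $\xi$ of degree $2$ imposes at most one condition on them, and $h^0(C,M(-\xi))\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prime}]
Let $C$ be non-planar of prime gonality $q$, and let $(W,C)$ be the pair of Lemma \ref{contract}. The surface $W$ is singular. By Lemmas \ref{gonbound} and \ref{ruling}(1), a morphism $C\to\P^1$ of degree $q$ factors as $C\to Z\to\P^1$. If $g(Z)\geq1$, both maps have degree at least $2$ by Lemma \ref{notcone}, which is impossible. So $W$ has only rational singularities, $C$ is of type (A), and $q=rd$. There are two cases.

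\textbf{Sporadic surfaces:} We have $q=\frac{d}{n(W)}\cdot rn(W)$. By Table \ref{t1}, the values of $rn(W)$ are $3$, $6$, $10$, $50$, $65$ and $845$. Therefore $W=W_f$ and $(q,d)=(3,8)$.

\textbf{Manetti surfaces:} We use the notation of \eqref{eM}. The rational number $nr=\sqrt{\alpha\beta}$ is an integer, and $q=\frac dn\cdot nr$. If $nr=1$, then $r>1/3$ forces $n=2$, and so $d=2q$. Otherwise $d=n$, and \eqref{eM} becomes
$$\alpha\beta=q^2,\qquad \alpha+\beta+d^2=3qd.$$
If $\{\alpha,\beta\}=\{1,q^2\}$, then $(1,q,d)$ is a Markov triple, and $q=rd<d$. If $\alpha=\beta=q$, then $q\mid d$, and $1/3<q/d\leq2/3$ gives $d=2q$ again.

We now show that all the listed values occur. By Theorem \ref{main} and Lemma \ref{ruling}(2), case (1) is realized on $\P(1,1,4)$, where $n(W)=2$ and $r=1/2$. Case (3) is realized on $W_f$.

For (2), let $q'=3d-q$, so that $qq'=1+d^2$. We consider
$$W=\{x_0x_1=x_2^{\,q}+x_3^{\,q'}\}\subset\P(1,d^2,q',q).$$
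This is the Manetti surface obtained from $\P(1,d^2,q^2)$ by smoothing the point of index $q$ (see \cite{HP10} or \cite[Sect.~2]{DLT26}). Its only singular point is $(0:1:0:0)$, of index $d$. We have $\O_W(1)^2=1/d^2$, and so $\O_W(1)\equiv L/d$.

Let $C\in|dL|$ be nonsingular. The only base point of the pencil $(x_0^q:x_3)$ is the singular point, and so this pencil defines a morphism $C\to\P^1$ of degree $q$. The integer $d$ is the larger root of $x^2-3qx+1+q^2$, and this polynomial is negative at $x=2q$. Hence $d>2q$, and in particular $q\leq d-2$. By Lemma \ref{ruling}, $\gon(C)$ divides $q$. Therefore $\gon(C)=q$.
\end{proof}

\end{document}
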